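\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\D{\mathbb D}
\def\L{\mathbb L}
\def\E{\mathcal E}
\def\CC{\mathcal C}
\def\Ipsi{{\mathcal I}_\psi}
\def\Ent{\mathrm{Ent}}
\def\Capa{\mathrm{Cap}_\mu}
\def\eps{\varepsilon}
\def\fin{\hfill$\diamondsuit$}

\begin{document}

\title[CONVEX ENTROPIES AND CAPACITIES]{CONVEX ENTROPIES, CAPACITIES AND CONVERGENCE IN TOTAL VARIATION.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cattiaux and Guillin introduced the $\Ipsi$-inequalities in order to bound the total variation
distance between a diffusion and its equilibrium. They gave a sufficient capacity-measure
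condition, and a converse under extra regularity assumptions. We compute the optimal
$\Ipsi$ constant up to universal factors on their whole class of functions $\psi$, with no extra
assumption. For the version of the inequality in which the mean is left free, we do the same
for \emph{every} $C^2$ convex function: the inequality holds if and only if capacities dominate
its optimal constant on the two-point space. As applications we find the weakest integrability of
the initial density that an $\Ipsi$-inequality can exploit, we show that it cannot in general be
weakened for the total variation distance itself, and we prove that an $\Ipsi$-inequality with
$\psi$ of linear growth forces ultracontractivity.
\end{abstract}

\maketitle

\section{\bf Introduction, framework and main questions.}\label{secintro}

Let $(X_t)$ be a diffusion process with generator $L$, semi-group $P_t$ and invariant probability
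measure $\mu$. If $X_0$ has density $h$ with respect to $\mu$, then $X_t$ has density $P_t^*h$, and
its total variation distance to equilibrium is $\|P_t^*h-1\|_{\L^1(\mu)}$. We want to know how
integrable $h$ has to be for this distance to decay exponentially fast.

A Poincar\'e inequality takes care of $h\in\L^2$, and a logarithmic Sobolev inequality takes care
of $h\in \L\log\L$. To reach the other Orlicz classes, Cattiaux and Guillin \cite{CG} replaced variance
and entropy by $\int\psi(h)\,d\mu$ with $\psi$ convex. The purpose of this paper is to decide exactly
when these quantities decay at an exponential rate.

\subsection{\bf Convex entropies and capacities.}

We keep the framework and the normalization of \cite{CG}, whose statements are quoted with the
numbering of the arXiv version. Thus $\Gamma(f)=L(f^2)-2fLf$, the operators $L$ and $L^*$ have the same
$\Gamma$, and $\E(f)=\int\Gamma(f)\,d\mu$ is a Dirichlet form whose domain $\D$ contains the constants.
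Reversibility is not assumed. The functional inequalities below only rely on the chain rule: if $f\in\D$ and
$\varphi$ is Lipschitz and piecewise $C^1$, then $\varphi(f)\in\D$ and
\begin{equation}\label{eqchain}
\Gamma(\varphi(f))=\varphi'(f)^2\,\Gamma(f),
\end{equation}
with $\Gamma(f)=0$ almost everywhere on each set $\{f=c\}$ (see \cite{BH}, Chapter I).

Let $\psi$ be a $C^2$ convex function on an interval $I$. A function $h\in\D$ is called \emph{nice} if
it takes its values in a compact subinterval of $I$. We denote by $S_\psi\in[0,\infty]$ the best constant in the
\emph{$\psi$-Sobolev inequality}
\begin{equation}\label{eqsob}
\Ent^\psi_\mu(h):=\int\psi(h)\,d\mu-\psi\Big(\int h\,d\mu\Big)\le S_\psi\int\psi''(h)\,\Gamma(h)\,d\mu
\qquad(h\text{ nice}).
\end{equation}
When $I=[0,\infty)$ and $\psi(1)=0$, the restriction of \eqref{eqsob} to probability densities is the
\emph{$\Ipsi$-inequality}
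\begin{equation}\label{eqipsi}
\int\psi(h)\,d\mu\le C_\psi\int\psi''(h)\,\Gamma(h)\,d\mu\qquad\Big(h\text{ nice},\ \int h\,d\mu=1\Big),
\end{equation}
and $C_\psi$ is its best constant. By \cite{CG} Proposition 1.8, \eqref{eqipsi} is equivalent to
\begin{equation}\label{eqdecay}
\int\psi(P_t^*h)\,d\mu\le e^{-t/2C_\psi}\int\psi(h)\,d\mu
\end{equation}
for all $t\ge0$ and all probability densities $h$.

For $0<\mu(A)\le1/2$, a function $f\in\D$ is \emph{admissible} for $A$ if $\mathbf 1_A\le f\le1$ and
$\mu(f>0)\le1/2$. The capacity $\Capa(A)$ is the infimum of $\E(f)$ over admissible functions, and null
sets have capacity $0$. Given $K:(0,1/2]\to[0,\infty]$, we write $B[K]\in[0,\infty]$ for the best constant $B$
in the capacity-measure inequality
\begin{equation}\label{eqcap}
K(\mu(A))\le B\,\Capa(A)\qquad\text{for all $A$ with $0<\mu(A)\le1/2$ and $\Capa(A)<\infty$.}
\end{equation}
Throughout, $H$ is a primitive of $\sqrt{\psi''}$, so that the integral on the right of
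\eqref{eqsob} equals $\E(H(h))$. We write $a\asymp b$ when $a/b$ lies between two positive constants.

\subsection{\bf About this paper.}

Two-sided criteria of the form \eqref{eqcap} go back to Maz'ya \cite{Maz} and, on the line, to
Muckenhoupt \cite{Muc}. For \eqref{eqsob} they were obtained one family at a time: $u\log u$ by Bobkov and G\"otze
\cite{BG}, the powers $u^r$ with $1<r<2$ by Barthe and Roberto \cite{BR}, and $-u^r$ with $0<r<1$ by Cheng and Wu
\cite{CW}. Capacity criteria for $F$-Sobolev and Orlicz-Sobolev inequalities, under structural
assumptions, are in \cite{BCR,RZ}. General functions $\psi$ have mostly been studied when $1/\psi''$ is concave and
a curvature bound holds \cite{Cha,BoG}. In that setting Li and Zadik \cite{LZ} recently characterized
\eqref{eqsob}, for log-concave measures, by a Bayesian risk bound.

For $\Ipsi$-inequalities the best results we know are those of \cite{CG}. There $\psi''$ is non-increasing and
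constant near the origin, and $\psi$ is superlinear. Theorem 3.2 of \cite{CG} proves \eqref{eqipsi} from a Poincar\'e
inequality and the condition $\mu(A)F(1/\mu(A))\le\Capa(A)$, where $F$ is non-decreasing and dominates a multiple of
$\psi(u)/(u^2\psi''(u))$ at infinity. Theorem 3.13 of \cite{CG} gives a converse with $\bar F=\psi/H^2$ in place of $F$, where
$H(0)=0$. It assumes that $H$ is unbounded and that, for large $u$, $\bar F$ is non-decreasing, $\bar F(u)/u$ is non-increasing and
$\bar F(\lambda u)\le\lambda\bar F(u)/4$ for some $\lambda>4$.

This leaves three questions:
\begin{itemize}
\item is there one criterion for \eqref{eqsob} which is valid for all convex functions;
\item what is the exact condition for \eqref{eqipsi};
\item for a given diffusion, how slowly may $\psi$ grow ?
\end{itemize}

Section \ref{sectwo} answers the first one. If $K_\psi(p)$ is the optimal constant on the two-point space
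with weights $p$ and $1-p$, then (Theorem \ref{thmsob})
$$\tfrac12\,B[K_\psi]\le S_\psi\le256\,B[K_\psi].$$
The usual proofs rest on Rothaus' lemma or on a duality formula, and neither is available for a general $\psi$. We
write instead the law of $h$ as a mixture of two-point laws, all with the same mean, and combine this with Maz'ya's slicing.

Since this argument does not move the mean, it also applies to \eqref{eqipsi}, which is the subject of Section \ref{secipsi}.
Theorem \ref{thmipsi} shows that $C_\psi$ is comparable, with universal constants, to
$$\sup_A\ \frac{\mu(A)}{\Capa(A)}\ \sup_{2\le v\le1/\mu(A)}\frac{\psi(v)}{H(v)^2}.$$
All the extra assumptions listed above disappear, and so does superlinearity. The sufficient condition of \cite{CG} turns out not to be
necessary (Example \ref{exstair}). If the mean is fixed and $\psi''$ is not monotone at infinity, our method still gives a sufficient
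condition, but we do not claim that it is necessary.

The third question is settled in Section \ref{secTV}. That section also supplies the converse implication which was missing from the
discussion of linearly growing entropies in \cite{CG} Section 4.1. We have not tried to optimize the numerical constants.

\section{\bf Reduction to the two-point space.}\label{sectwo}

In this section $\psi$ is any $C^2$ convex function on any interval $I$. For $x,y,z\in I$ and $w\in[0,1]$ set
\begin{align*}
J_w(x,y)&=w\psi(x)+(1-w)\psi(y)-\psi(wx+(1-w)y),\\
D(x|z)&=\psi(x)-\psi(z)-\psi'(z)(x-z).
\end{align*}
Both are non-negative, and $J_w(x,y)=0$ when $H(x)=H(y)$, because $\psi$ is then affine between $x$ and $y$. Expanding the
definitions gives, for every $z\in I$,
\begin{align}
wD(x|z)+(1-w)D(y|z)&=J_w(x,y)+D(wx+(1-w)y\,|\,z),\label{eqbreg}\\
\int D(h|z)\,d\mu&=\Ent^\psi_\mu(h)+D\Big(\int h\,d\mu\,\Big|\,z\Big).\label{eqbreg2}
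\end{align}

\subsection{\bf A general upper bound.}

We begin with the dyadic form of Maz'ya's capacitary inequality \cite{Maz}.

\begin{lemma}\label{lemslice}
Let $f\in\D$ have median $0$, and let $A_k^\pm=\{\pm f\ge2^k\}$ for $k\in\mathbb Z$. Then
$$\sum_{k}4^k\big(\Capa(A_k^+)+\Capa(A_k^-)\big)\le4\,\E(f).$$
\end{lemma}

\begin{proof}
The function $\min\big(1,(\pm2^{1-k}f-1)_+\big)$ is admissible for $A_k^\pm$. By \eqref{eqchain} its energy is
$4^{1-k}\int_{\{2^{k-1}<\pm f<2^k\}}\Gamma(f)\,d\mu$, and these domains of integration are disjoint.
\end{proof}

All our upper bounds come from the next statement.

\begin{proposition}\label{propkey}
Fix $z\in I$ and $M:(0,1/2]\to[0,\infty]$. Assume that for all $y<x$ in $I$ and $w\in(0,1)$ such that $wx+(1-w)y=z$,
and for all $p\in(0,1/2]$,
\begin{equation}\label{eqhyp}
J_w(x,y)\le M(p)\,\max\Big(1,\frac{\pi}{p}\Big)\,\big(H(x)-H(y)\big)^2,\qquad\text{where }\pi=\min(w,1-w).
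\end{equation}
If $B[M]<\infty$, then every nice $h$ with mean $z$ satisfies
$$\Ent^\psi_\mu(h)\le128\,B[M]\int\psi''(h)\,\Gamma(h)\,d\mu.$$
\end{proposition}

\begin{proof}
We may assume that $h$ is not constant. Let $\nu$ be its law, and put
$\sigma=\int(u-z)_+\,d\nu=\int(z-u)_+\,d\nu>0$. For $y<z<x$ let $w=(z-y)/(x-y)$, so that
$\nu_{x,y}=w\delta_x+(1-w)\delta_y$ has mean $z$. As in the randomized Skorokhod embedding (see \cite{Kal}), introduce
$$\Pi(dx,dy)=\sigma^{-1}(x-y)\,\mathbf 1_{y<z<x}\,\nu(dx)\,\nu(dy).$$
Integrating out $y$ in $w\,\Pi(dx,dy)$ leaves $\mathbf 1_{x>z}\nu(dx)$, and integrating out $x$ in
$(1-w)\Pi(dx,dy)$ leaves $\mathbf 1_{y<z}\nu(dy)$. Hence
\begin{equation}\label{eqmix}
\int\nu_{x,y}\,\Pi(dx,dy)=\nu|_{I\setminus\{z\}}.
\end{equation}
In particular $\Pi$ has mass at most $1$. Testing \eqref{eqmix} against $\psi-\psi(z)$ gives
$$\Ent_\mu^\psi(h)=\int J_w(x,y)\,\Pi(dx,dy).$$

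Let $m$ be a median of $h$, and set $G=H-H(m)$ and $f=G(h)$. Then $f$ has median $0$ and
$\E(f)=\int\psi''(h)\Gamma(h)\,d\mu$. Let $A_k^\pm$ be the sets of Lemma \ref{lemslice}. We sort the pairs $y<z<x$ according to
$$R=\max\big(|G(x)|,|G(y)|\big)=\max\big(G(x),-G(y)\big).$$
Pairs with $R=0$ do not contribute. The other ones are partitioned into the sets
$$W_k^+=\{2^k\le R<2^{k+1},\ R=G(x)\},\qquad W_k^-=\{2^k\le R<2^{k+1},\ R>G(x)\}.$$
On $W_k^\pm$ we have $H(x)-H(y)\le2^{k+2}$, and one of the two atoms of $\nu_{x,y}$ lies in $\{\pm G\ge2^k\}$.
That atom has weight at least $\pi$, so \eqref{eqmix} yields
\begin{equation}\label{eqweight}
\int_{W_k^\pm}\pi\,d\Pi\le\nu(\pm G\ge2^k)=\mu(A_k^\pm).
\end{equation}
If $\mu(A_k^\pm)=0$, then $\Pi(W_k^\pm)=0$ because $\pi>0$. Otherwise we use \eqref{eqhyp} with $p=\mu(A_k^\pm)$, and
\eqref{eqweight} gives
$$\int_{W_k^\pm}J_w\,d\Pi\le4^{k+2}M(p)\int_{W_k^\pm}\Big(1+\frac\pi p\Big)d\Pi\le32\cdot4^k\,M(p)
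\le32\,B[M]\;4^k\,\Capa(A_k^\pm).$$
It remains to sum over $k$ and over the two signs with Lemma \ref{lemslice}.
\end{proof}

\subsection{\bf The $\psi$-Sobolev inequality for an arbitrary convex function.}

With the convention $0/0=0$, define
$$K_\psi(p)=\sup_{x,y\in I}\ \frac{p\,\psi(x)+(1-p)\,\psi(y)-\psi(px+(1-p)y)}{\Big(\int_y^x\sqrt{\psi''(s)}\,ds\Big)^2}.$$

\begin{theorem}\label{thmsob}
For every $C^2$ convex function $\psi$ on an interval,
$$\frac12\,B[K_\psi]\le S_\psi\le256\,B[K_\psi].$$
\end{theorem}

\begin{proof}
The map $w\mapsto J_w(x,y)$ is concave and vanishes at $0$ and $1$. So for $\pi,p\in(0,1/2]$ we have
$J_\pi\le(\pi/p)J_p$ if $\pi\ge p$, and $J_\pi\le\frac{1-\pi}{1-p}J_p\le2J_p$ if $\pi\le p$. Thus
\begin{equation}\label{eqquasi}
K_\psi(\pi)\le\max(2,\pi/p)\,K_\psi(p).
\end{equation}
Since $J_w(x,y)=J_{1-w}(y,x)$, it follows that \eqref{eqhyp} holds with $M=2K_\psi$ for every $z$. This proves the upper bound.

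For the lower bound, let $p=\mu(A)$, let $f$ be admissible for $A$, and let $x\ne y$ belong to $I$. Given $\delta>0$, take a
primitive $\tilde H$ of $\sqrt{\psi''+\delta}$ and set
$$h=\tilde H^{-1}\big(\tilde H(y)+(\tilde H(x)-\tilde H(y))f\big).$$
This function is nice, and $\int\psi''(h)\Gamma(h)\,d\mu\le(\tilde H(x)-\tilde H(y))^2\E(f)$. It equals $x$ on $A$, and it
equals $y$ on a set of measure at least $1/2$. With $z=\int h\,d\mu$, \eqref{eqbreg2} and \eqref{eqbreg} give
$$\Ent_\mu^\psi(h)=\int D(h|z)\,d\mu\ge p\,D(x|z)+\tfrac12D(y|z)\ge\tfrac12J_p(x,y).$$
Letting $\delta\to0$ we get $J_p(x,y)\le2S_\psi\,(H(x)-H(y))^2\,\E(f)$. We conclude by optimizing in $x$, $y$ and $f$.
\end{proof}

\subsection{\bf Examples.}

\begin{example}\label{exclassical}
\begin{enumerate}
\item For $\psi(u)=u^2$ one has $K_\psi(p)=p(1-p)/2$. For $\psi(u)=u\log u$ on $(0,\infty)$, the two-point logarithmic
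Sobolev constant of \cite{DSC} gives
$$K_\psi(p)=\frac{p(1-p)}{4(1-2p)}\,\log\frac{1-p}{p}\asymp p\log\frac1p.$$
We recover the known criteria for the Poincar\'e and logarithmic Sobolev inequalities.

\item For $\psi(u)=-\log u$, setting $v=\log h$ turns \eqref{eqsob} into the Moser-Trudinger inequality
$\log\int e^v\,d\mu-\int v\,d\mu\le S_\psi\,\E(v)$. Here $K_\psi(p)$ is the optimal subgaussian constant of a Bernoulli
variable, which is $(1-2p)/\big(4\log\frac{1-p}p\big)$ by \cite{KS,BK}. So this inequality holds if and only if
$$\Capa(A)\ge\frac{c}{\log(1/\mu(A))}$$
for some $c>0$ and all $A$. Contrary to what is stated in \cite{CG} Section 5.1.2, capacities need not be bounded from below.
The two-dimensional sphere, where Onofri's inequality holds, is an example.\fin
\end{enumerate}
\end{example}

On the line the criterion becomes an integral test.

\begin{corollary}\label{corline}
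Let $\mu=\rho(x)\,dx$ on $\R$, with $\rho$ positive and continuous and with median $m$, and let $\Gamma(f)=(f')^2$. Put
$$b[K]=\max\Big(\sup_{x>m}K\big(\mu([x,\infty))\big)\int_m^x\frac{dt}{\rho(t)}\ ,\ \
\sup_{x<m}K\big(\mu((-\infty,x])\big)\int_x^m\frac{dt}{\rho(t)}\Big).$$
If $K(p)\le2K(p/2)$ for all $p$, then $b[K]\le B[K]\le4\,b[K]$. In particular, for every $C^2$ convex $\psi$,
$$\tfrac12\,b[K_\psi]\le S_\psi\le1024\,b[K_\psi].$$
\end{corollary}

\begin{proof}
Testing with a truncated primitive of $1/\rho$ gives $\Capa([x,\infty))\le(\int_m^x1/\rho)^{-1}$ for $x>m$, and similarly on
the left. Hence $b[K]\le B[K]$. Now let $f$ be admissible for $A$, let $p=\mu(A)$, and choose $x_-<m<x_+$ with
$\mu((-\infty,x_-])=\mu([x_+,\infty))=p/2$. The closed sets $\{f=0\}$ and $\{f=1\}$ have measure at least $p$, so both meet
$[x_-,x_+]$. By the Cauchy-Schwarz inequality, $1\le\E(f)\int_{x_-}^{x_+}1/\rho$. Therefore
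$K(p)\le2K(p/2)\le4\,b[K]\,\E(f)$. The last claim follows from \eqref{eqquasi} and Theorem \ref{thmsob}.
\end{proof}

We can also list the convex functions whose entropy is controlled by the logarithmic Sobolev inequality
$\Ent_\mu(f^2)\le C_{LS}\,\E(f)$. Denote by $S_\psi(\gamma_1)$ the constant $S_\psi$ of the standard Gaussian measure on $\R$, with
$\Gamma(f)=(f')^2$.

\begin{corollary}\label{corgauss}
With universal constants, $S_\psi(\gamma_1)\asymp N_\psi:=\sup_{p\le1/2}K_\psi(p)/(p\log\frac1p)$. Moreover every diffusion
satisfies $S_\psi\le c\,S_\psi(\gamma_1)\,C_{LS}$, where $c$ is universal.
\end{corollary}

\begin{proof}
Theorem \ref{thmsob}, applied to $u\log u$ and then to $\psi$, gives $S_\psi\le c\,N_\psi\,C_{LS}$. This holds in particular for
$\gamma_1$, for which $C_{LS}=2$. Conversely, if $\gamma_1([x,\infty))=p\le1/4$, the standard Gaussian tail estimates give
$\int_0^x1/\rho\asymp1/(p\log\frac1p)$. Hence $K_\psi(p)\le c\,S_\psi(\gamma_1)\,p\log\frac1p$ by Corollary \ref{corline}.
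The range $1/4\le p\le1/2$ follows from \eqref{eqquasi}.
\end{proof}

Thus a $\psi$-Sobolev inequality for the one-dimensional Gaussian measure extends to all dimensions, with the loss of a universal factor,
although no tensorization property of $\Ent^\psi$ is assumed.

\section{\bf A necessary and sufficient condition for an $\Ipsi$-inequality.}\label{secipsi}

Let $\CC$ be the class of functions $\psi\in C^2([0,\infty))$ such that
\begin{itemize}
\item $\psi(1)=\psi'(1)=0$ and $\psi''=1$ on $[0,2]$,
\item $\psi''$ is positive and non-increasing.
\end{itemize}
Adding a multiple of $u-1$ to $\psi$ does not affect \eqref{eqipsi}. Up to such a term, all the functions of \cite{CG} Theorem 3.2
belong to $\CC$. For $\psi\in\CC$ we set
$$\ell(u)=\int_0^u\psi''(s)\,ds,\qquad H(u)=\int_0^u\sqrt{\psi''(s)}\,ds,\qquad
F_\psi(u)=\sup_{2\le v\le u}\frac{v\,\ell(v)}{H(v)^2}\quad(u\ge2).$$
Note that $F_\psi\ge F_\psi(2)=1$. Since $\psi'=\ell-1$ is concave and $\ell(2)=2$, we have for $u\ge2$
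\begin{equation}\label{eqpsiell}
\tfrac18\,u\,\ell(u)\le\tfrac12(u-1)(\ell(u)-1)\le\psi(u)\le u\,\ell(u).
\end{equation}
So $F_\psi$ is the running maximum of $\psi/H^2$, up to a factor $8$.

\subsection{\bf The capacity-measure criterion.}

\begin{theorem}\label{thmipsi}
Let $\psi\in\CC$, and let $B_\psi$ be the best constant such that
$$\mu(A)\,F_\psi(1/\mu(A))\le B_\psi\,\Capa(A)$$
for all $A$ as in \eqref{eqcap}. Then
$$\frac1{128}\,B_\psi\le C_\psi\le512\,B_\psi.$$
In particular the exponential decay \eqref{eqdecay} holds with some finite constant if and only if $B_\psi<\infty$.
\end{theorem}

For $0\le y<1$ and $r\ge0$ write $\ell_y(r)=\ell(y+r)-\ell(y)$ and $H_y(r)=H(y+r)-H(y)$. The monotonicity of $\psi''$ is used mainly through the following lemma.

\begin{lemma}\label{lemmono}
For $r>0$ we have $\frac r2\,\ell_y(r)\le D(y+r|y)\le r\,\ell_y(r)$ and $H_y(r)\ge r\sqrt{\psi''(y+r)}$. The functions
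$\ell_y/H_y$ and $\ell_y/H_y^2$ are non-increasing.
\end{lemma}

\begin{proof}
The function $\ell_y$ is concave and increasing, it vanishes at $0$, and $D(y+r|y)=\int_0^r\ell_y$. This gives the first claim. The
second one is clear. Finally $\ell_y(r)\ge\sqrt{\psi''(y+r)}\,H_y(r)$, which says that $(\ell_y/H_y)'\le0$, and $H_y$ is increasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmipsi}]
\emph{Upper bound.} We check \eqref{eqhyp} for $z=1$ and $M(p)=4pF_\psi(1/p)$. Let $0\le y<1<x$, and put $w=(1-y)/(x-y)$ and
$\Delta=H(x)-H(y)$. We have to prove that
\begin{equation}\label{eqgoal}
J_w(x,y)\le4\max(p,\pi)\,F_\psi(1/p)\,\Delta^2.
\end{equation}
If $x\le2$, then $J_w(x,y)=\frac12w(1-w)\Delta^2$ and \eqref{eqgoal} holds. Let $x>2$. Then $\pi=w\le1/x$, and
$\Delta=H(x)-y\ge H(x)/2$. By \eqref{eqbreg} with $z=y$ and Lemma \ref{lemmono},
$$J_w(x,y)\le\pi\,D(x|y)\le\pi\,x\,\ell(x)\le4\pi\,\frac{x\,\ell(x)}{H(x)^2}\,\Delta^2.$$
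For $x\le1/p$ this is at most $4\pi F_\psi(1/p)\Delta^2$. For $x>1/p$ we use $\pi x\le1$ together with
$$\frac{\ell(x)}{H(x)^2}\le\frac{\ell(1/p)}{H(1/p)^2}\le p\,F_\psi(1/p).$$
So \eqref{eqgoal} holds in all cases, and Proposition \ref{propkey} gives $C_\psi\le512B_\psi$.

\smallskip
\emph{Lower bound.} The test function used for Theorem \ref{thmsob} is no longer allowed, because its mean depends on the region
$\{0<f<1\}$, which we do not control. We shall apply \eqref{eqipsi} to a suitable slice of $f$. Assume that $C_\psi<\infty$. Fix $A$ with
$p=\mu(A)\le1/2$, an admissible function $f$, and $v\in[2,1/p]$. Set $\eps=pv\in(0,1]$ and $y=1-\eps$.

\emph{Step 1.} Let $g\in\D$ satisfy $0\le g\le1$, $\mu(g=1)\ge a>0$ and $\mu(g>0)\le b\le1/2$. We claim that
\begin{equation}\label{eqcond}
\eps\,\ell_y(\eps/b)\le4\,C_\psi\,H_y(\eps/a)^2\,\E(g).
\end{equation}
Consider $h=y+H_y^{-1}(\theta g)$ for $0\le\theta\le H_y(\eps/a)$. Its mean is continuous in $\theta$. It equals $y<1$ at the left
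endpoint, and it is at least $y+\eps=1$ at the right endpoint. Choose $\theta$ so that $h$ is a probability density. Then
$$\int\psi''(h)\Gamma(h)\,d\mu=\theta^2\E(g)\le H_y(\eps/a)^2\,\E(g).$$
On the other hand, $h-y$ has integral $\eps$ and vanishes outside a set of measure at most $b$. Since $r\mapsto D(y+r|y)$ is convex and
vanishes at $0$, Jensen's inequality gives $\int D(h|y)\,d\mu\ge b\,D(y+\eps/b\,|\,y)$. By \eqref{eqbreg2} and Lemma \ref{lemmono},
$$\int\psi(h)\,d\mu=\int D(h|y)\,d\mu-\frac{\eps^2}2\ge\frac\eps2\big(\ell_y(\eps/b)-\eps\big)\ge\frac\eps4\,\ell_y(\eps/b).$$
The last step uses $\ell_y(\eps/b)\ge\ell_y(2\eps)=2\eps$, which holds because $y+2\eps\le2$. Now \eqref{eqipsi} yields \eqref{eqcond}.

\emph{Step 2.} For $0<q\le1/2$ let $\kappa(q)=\eps\,\ell_y(\eps/q)/H_y(\eps/q)^2$. This function is non-decreasing by Lemma \ref{lemmono}, and
$\kappa(1/2)=1/2$. For $n\ge0$ put $p_n=\mu(f\ge2^{-n})\in[p,1/2]$. The positive sequence $4^{-n}\kappa(p_n)$ tends to $0$, so it attains its
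maximum at some $n$, which we fix. (A related comparison of consecutive level sets appears in \cite{BCR} Theorem 22.) Let $r=\eps/p_n$ and
$s=\eps/p_{n+1}\le r$. By Lemma \ref{lemmono}, $H_y(r)/H_y(s)\ge\ell_y(r)/\ell_y(s)$. Hence
$$4\ge\frac{\kappa(p_{n+1})}{\kappa(p_n)}=\frac{\ell_y(s)}{\ell_y(r)}\,\frac{H_y(r)^2}{H_y(s)^2}\ge\frac{\ell_y(r)}{\ell_y(s)}.$$
Apply \eqref{eqcond} to $g=\min\big(1,(2^{n+1}f-1)_+\big)$, with $a=p_n$ and $b=p_{n+1}$. Since $\E(g)\le4^{n+1}\E(f)$, we get
$$\kappa(p_n)\le\frac{4\,\eps\,\ell_y(s)}{H_y(r)^2}\le16\,C_\psi\,4^{n+1}\,\E(f).$$
Consequently $\kappa(p)\le\kappa(p_0)\le4^{-n}\kappa(p_n)\le64\,C_\psi\,\E(f)$.

\emph{Step 3.} We have $\eps/p=v$. Moreover $H_y(v)\le H(v)$ because $H$ is concave, and $\ell_y(v)\ge\ell(v)-1\ge\ell(v)/2$. Therefore
$$p\,\frac{v\,\ell(v)}{H(v)^2}\le2\,\kappa(p)\le128\,C_\psi\,\E(f).$$
Optimizing in $v$ and $f$ completes the proof.
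\end{proof}

\subsection{\bf Comparison with earlier criteria and further examples.}

\begin{remark}\label{remcompare}
\begin{enumerate}
\item By \eqref{eqpsiell} and Lemma \ref{lemmono}, $u\ell(u)/H(u)^2\le8\,\psi(u)/(u^2\psi''(u))$ for $u\ge2$. So the assumptions of \cite{CG}
Theorem 3.2 imply $F_\psi\le cF$ at infinity. The Poincar\'e inequality assumed there handles the remaining values of $\mu(A)$. That theorem
is therefore contained in the upper bound. The capacity-measure inequality of \cite{CG} Theorem 3.13 follows from the lower bound, with no
condition on $\bar F$.

\item The function $K(p)=pF_\psi(1/p)$ satisfies $K(p)\le2K(p/2)$. By Corollary \ref{corline}, Theorem \ref{thmipsi} gives an explicit
necessary and sufficient condition on the line.

\item Multiplying $\psi''$ by a function bounded between two positive constants only changes $C_\psi$ by a bounded factor. So the theorem
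settles every $\psi\in C^2([0,\infty))$ such that $\psi''$ is positive, and non-increasing near infinity.

Suppose instead that $\psi''$ is non-decreasing near infinity. We may then assume that it is non-decreasing everywhere and equal to $1$ on $[0,2]$. For $y<x$,
$$(H(x)-H(y))^2=2\int_y^x\sqrt{\psi''(s)}\,\big(H(x)-H(s)\big)\,ds\ge2D(x|y).$$
As in the proof of \eqref{eqgoal}, it follows that \eqref{eqhyp} holds with $z=1$ and $M(p)=p/2$. Thus a Poincar\'e inequality implies
\eqref{eqipsi}. The converse is the usual linearization at $h=1$.\fin
\end{enumerate}
\end{remark}

\begin{example}\label{exstair}
We construct a superlinear $\psi\in\CC$ to which neither theorem of \cite{CG} gives the right answer. Let $u_n=2^{2^n}$ and
$g_n=2^{-n(n+1)/2}$. Take $\sqrt{\psi''}=1$ on $[0,u_1]$. For $n\ge1$ take $\sqrt{\psi''}=g_n$ on $[u_n+1,u_{n+1}]$, and interpolate
linearly on $[u_n,u_n+1]$. The sequences $g_{n-1}u_n$ and $g_{n-1}^2u_n$ eventually grow faster than geometrically. Hence, with $N=2^n$ and
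$u=tu_n\in[u_n,u_{n+1}]$,
$$H(u)\asymp g_{n-1}u_n\Big(1+\frac tN\Big),\qquad\ell(u)\asymp g_{n-1}^2u_n\Big(1+\frac t{N^2}\Big),\qquad
\frac{u\,\ell(u)}{H(u)^2}\asymp\frac{t\,(1+t/N^2)}{(1+t/N)^2}.$$
The last expression has a maximum of order $N\asymp\log u$, reached for $t$ of order $N$. Thus $F_\psi(u)\asymp\log u$, and this
$\Ipsi$-inequality is \emph{equivalent} to the logarithmic Sobolev inequality.

At $u=u_n+1$, however, $\psi(u)/(u^2\psi''(u))\asymp N^2$. So \cite{CG} Theorem 3.2 requires $F\ge c\log^2$ at infinity, which excludes the Gaussian
measure. As for \cite{CG} Theorem 3.13, it does not apply because $\psi/H^2$ oscillates between the orders $1$ and $\log u$.\fin
\end{example}

\begin{example}
Let $\psi''(u)=4/u^2$ for $u\ge2$. Then $\psi$ has linear growth and $F_\psi(u)\asymp u/\log^2u$. The $\Ipsi$-inequality holds if and only if
$\Capa(A)\ge c/\log^2(1/\mu(A))$ for some $c>0$. The choice $F(u)=\psi(u)/(u^2\psi''(u))\asymp u$ would ask for capacities bounded from below.\fin
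\end{example}

\section{\bf How much integrability does the initial law need ?}\label{secTV}

From now on $\mu$ has no atoms and $\D$ contains a non-constant function. For $u\ge2$ define
$$\Lambda(u)=\inf\Big\{\frac{\Capa(A)}{\mu(A)}\ ;\ 0<\mu(A)\le\frac1u\Big\},\qquad\Theta(u)=\int_2^u\frac{ds}{s\,\Lambda(s)},$$
and set $\Theta=0$ on $[0,2]$. The function $\Lambda$ is non-decreasing. It is finite, because Lemma \ref{lemslice} provides a set of positive measure
and finite capacity, and this set has arbitrarily small subsets of positive measure. By Example \ref{exclassical}, $\Lambda(2)>0$ if and only if a Poincar\'e inequality
holds. Exchanging the two suprema in the definition of $B_\psi$, we find
\begin{equation}\label{eqBLambda}
B_\psi=\sup_{u\ge2}\ \frac{u\,\ell(u)}{H(u)^2\,\Lambda(u)}.
\end{equation}

Integrals like $\Theta$ are familiar from Nash-type estimates and from the spectral profile bound on mixing times \cite{Cou,GMT}. Combined with a
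truncation of $h$, those methods also lead to upper bounds in total variation. What Theorem \ref{thmipsi} adds is that $\Theta$ is forced by the
$\Ipsi$-inequality, for every diffusion.

\subsection{\bf The slowest admissible growth.}

\begin{theorem}\label{thmopt}
\begin{enumerate}
\item If $\psi\in\CC$ and $C_\psi<\infty$, then $\Lambda(2)>0$ and
$$\psi(u)\ge\frac u{4e}\,\exp\Big(\frac{\Theta(u)}{512\,C_\psi}\Big)\qquad\text{for all }u\ge2.$$
\item If $0<\lambda\le\Lambda(2)$, there exists $\psi\in\CC$ with $C_\psi\le768/\lambda$ and $\psi(u)\le\frac12+3u\,e^{\lambda\Theta(u)}$.
Hence every probability density $h$ satisfies
\begin{equation}\label{eqTV}
\|P_t^*h-1\|_{\L^1(\mu)}\le6\,e^{-\lambda t/3072}\Big(\int h\,e^{\lambda\Theta(h)}\,d\mu\Big)^{1/2}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Theorem \ref{thmipsi}, $B_\psi\le128C_\psi$, and \eqref{eqBLambda} shows that $\Lambda(2)>0$. Let
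$\omega=\big(\psi''/\max(\ell,2)\big)^{1/2}$. Since $\ell$ is increasing, $H(s)/\sqrt{\ell(s)}\le\int_0^s\omega$ for $s\ge2$. Using
\eqref{eqBLambda} and then Hardy's inequality,
$$\Theta(u)\le B_\psi\int_2^u\frac{H(s)^2}{s^2\,\ell(s)}\,ds\le4B_\psi\int_0^u\omega^2=4B_\psi\Big(1+\log\frac{\ell(u)}2\Big).$$
Thus $\ell(u)\ge\frac2e\exp\big(\Theta(u)/(512C_\psi)\big)$, and \eqref{eqpsiell} gives the result.

(2) Let $\zeta=2e^{\lambda\Theta}$. Define $q(u)=1$ for $u\le2$, and $q(u)=\lambda\zeta(u)/(u\Lambda(u))$ for $u>2$. Then
$\zeta(u)=\int_0^uq$ for $u\ge2$. Since $\lambda\le\Lambda$, the ratio $\zeta(u)/u$ is non-increasing on $[2,\infty)$ and at most $1$ there.
So $q$ is positive and non-increasing on $\R$. We define $\psi\in\CC$ by $\psi''(u)=\int_{u-1}^uq$.

We have $q(u)\le\psi''(u)\le q(u-1)$. For $u>2$ this gives $\ell(u)\le1+\zeta(u)\le\frac32\zeta(u)$ and $H(u)^2\ge u^2q(u)$. Hence
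$$\frac{u\,\ell(u)}{H(u)^2}\le\frac{3\,\zeta(u)}{2\,u\,q(u)}=\frac{3\,\Lambda(u)}{2\lambda}.$$
At $u=2$ the left side equals $1\le\Lambda(2)/\lambda$. By \eqref{eqBLambda} and Theorem \ref{thmipsi}, $C_\psi\le768/\lambda$. The bound on $\psi$
follows from \eqref{eqpsiell} and from $\psi\le1/2$ on $[0,2]$. It implies $\int\psi(h)\,d\mu\le4\int he^{\lambda\Theta(h)}d\mu$.
Finally, every probability density $g$ satisfies
$$\|g-1\|_{\L^1(\mu)}=2\int(1-g)_+\,d\mu\le\Big(8\int\psi(g)\,d\mu\Big)^{1/2}.$$
Applying this to $g=P_t^*h$ and using \eqref{eqdecay}, we obtain \eqref{eqTV}.
\end{proof}

\subsection{\bf Entropies of linear growth.}

When $\psi(u)/u$ is bounded, \eqref{eqdecay} gives a decay in total variation which is uniform in the initial law. Section 4.1 of \cite{CG}
observes that its sufficient condition can only be met, in this case, by ultracontractive semi-groups. Lacking a converse, it could not draw the same
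conclusion from the inequality itself. We now can.

\begin{corollary}\label{corultra}
The following two statements are equivalent:
\begin{itemize}
\item an $\Ipsi$-inequality holds for some $\psi\in\CC$ with $\sup_{u\ge1}\psi(u)/u<\infty$;
\item $\Lambda(2)>0$ and $\Theta(\infty)<\infty$.
\end{itemize}
They imply that $P_t$ is bounded from $\L^1(\mu)$ to $\L^\infty(\mu)$ for every $t>0$.
\end{corollary}

\begin{proof}
The equivalence follows from Theorem \ref{thmopt}. The rest is Nash's argument, as in \cite{Cou}. If $f\in\D$ is non-negative and
$\mu(f>0)\le1/u\le1/2$, Lemma \ref{lemslice} gives
$$\int f^2\,d\mu\le\sum_k4^{k+1}\mu(f\ge2^k)\le\frac{16\,\E(f)}{\Lambda(u)}.$$
Let $h$ be a bounded density, and put $h_t=P_t^*h$ and $N(t)=\int h_t^2\,d\mu$, so that $N'=-\E(h_t)$. We have
$h_t^2\le(h_t-u)_+^2+2uh_t$ and $\mu(h_t>u)\le1/u$. As long as $N>8$, the choice $u=N/4$ therefore gives
$\E(h_t)\ge N\Lambda(N/4)/32$. Integrating this differential inequality, we get
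$$\Theta(N(t)/4)\le\big(\Theta(\infty)-t/32\big)_+<\Theta(\infty).$$
So $N(t)$ is bounded independently of $h$, that is, $P_t^*$ is bounded from $\L^1$ to $\L^2$. The same proof applies to $P_t$. Duality and the
semi-group property conclude.
\end{proof}

The corollary concerns the decay \eqref{eqdecay}, which has no prefactor. It does not say that uniform ergodicity implies ultracontractivity.
Compare \cite{CG17}, where it is shown that a diffusion may come down from infinity without being ultrabounded.

\subsection{\bf Can another method do better in total variation ?}

Theorem \ref{thmopt} gives the limit of the entropy method. One might hope that the total variation distance itself decays exponentially under
weaker integrability. If one only knows a capacity-measure inequality, this is not so.

Let $F$ be a smooth, positive and non-decreasing function on $[1,\infty)$, with $F(u)/u^\beta$ non-increasing for some $\beta\in[0,1)$. Assume that
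$T(u)=\int_1^uds/(sF(s))$ tends to infinity. On $[0,\infty)$, with reflection at $0$, consider
$$Lf=\tfrac12\,e^x\big(e^{-x}F(e^x)f'\big)',\qquad\mu(dx)=e^{-x}dx,\qquad\Gamma(f)=F(e^x)(f')^2.$$
This diffusion is reversible. It is recurrent, since its scale function $\int^x e^s/F(e^s)\,ds$ is unbounded.

\begin{proposition}\label{propsharp}
For this diffusion $\Lambda\ge(1-\beta)F$. Let $\eta:[0,\infty)\to[0,\infty)$, and suppose that for some $C,\alpha>0$,
$$\|P_t^*h-1\|_{\L^1(\mu)}\le C\,e^{-\alpha t}\Big(1+\int\eta(h)\,d\mu\Big)$$
for all $t$ and all probability densities $h$. Then $\eta(u)\ge c\,u\,e^{\alpha T(u)}$ for some $c>0$ and all large $u$.
\end{proposition}

\begin{proof}
Let $f$ be admissible for a set of measure $p$. Both $\{f=0\}$ and $\{f=1\}$ meet $[0,\log(1/p)]$. By the Cauchy-Schwarz inequality,
$$1\le\E(f)\int_1^{1/p}\frac{ds}{F(s)}\le\frac{\E(f)}{(1-\beta)\,p\,F(1/p)}.$$
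Since $F$ is non-decreasing, this proves the first claim.

The function $U(x)=T(e^x)$ satisfies $LU=-1/2$ on $(0,\infty)$, $U'(0)>0$ and $\Gamma(U)\le1/F(1)$. By It\^o's formula,
$U(X_t)\ge U(X_0)-t/2+Z_t$, where $Z$ is a martingale with $\mathbb E Z_t^2\le t/F(1)$. For $u>2$, start from the density
$h=u\,\mathbf 1_{[\log(u/2),\,\log u]}$ and take $t=T(u/2)$. Then $U(X_0)\ge t$, so that
$$\mathbb P\big(U(X_t)\le t/4\big)\le\mathbb P(Z_t\le-t/4)\le\frac{16}{t\,F(1)}.$$
As $u\to\infty$ this tends to $0$, whereas $\mu(U\le t/4)$ tends to $1$. For large $u$ we thus have $\|P_t^*h-1\|_{\L^1(\mu)}\ge1$, whence
$$e^{\alpha T(u/2)}\le C\big(1+\eta(0)+\eta(u)/u\big).$$
The result follows, since $T(u)-T(u/2)\le(\log2)/F(1)$ and $T(u)\to\infty$.
\end{proof}

Conversely $\Theta\le T/(1-\beta)$, so by \eqref{eqTV} each function $\eta(u)=u\,e^{\lambda T(u\vee1)}$ with $\lambda>0$ does give an exponential
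decay. For these diffusions, the admissible $\eta$ are therefore exactly those which dominate a multiple of $u\,e^{\lambda T(u)}$ at infinity for some
$\lambda>0$.

\begin{thebibliography}{99}

\bibitem{BCR} F. Barthe, P. Cattiaux and C. Roberto. Interpolated inequalities between exponential and Gaussian, Orlicz
hypercontractivity and isoperimetry. \emph{Rev. Mat. Iberoam.} 22 (2006), 993--1067.

\bibitem{BR} F. Barthe and C. Roberto. Sobolev inequalities for probability measures on the real line. \emph{Studia Math.} 159 (2003), 481--497.

\bibitem{BK} D. Berend and A. Kontorovich. On the concentration of the missing mass. \emph{Electron. Commun. Probab.} 18 (2013), no. 3.

\bibitem{BG} S. G. Bobkov and F. G\"otze. Exponential integrability and transportation cost related to logarithmic Sobolev inequalities.
\emph{J. Funct. Anal.} 163 (1999), 1--28.

\bibitem{BoG} F. Bolley and I. Gentil. Phi-entropy inequalities for diffusion semigroups. \emph{J. Math. Pures Appl.} 93 (2010), 449--473.

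\bibitem{BH} N. Bouleau and F. Hirsch. \emph{Dirichlet forms and analysis on Wiener space.} De Gruyter, 1991.

\bibitem{CG} P. Cattiaux and A. Guillin. Trends to equilibrium in total variation distance. \emph{Ann. Inst. H. Poincar\'e Probab. Stat.} 45 (2009),
117--145. Longer version: arXiv:math/0703451.

\bibitem{CG17} P. Cattiaux and A. Guillin. Hitting times, functional inequalities, Lyapunov conditions and uniform ergodicity.
\emph{J. Funct. Anal.} 272 (2017), 2361--2391.

\bibitem{Cha} D. Chafa\"{\i}. Entropies, convexity, and functional inequalities. \emph{J. Math. Kyoto Univ.} 44 (2004), 325--363.

\bibitem{CW} L. Cheng and L. Wu. Centered Sobolev inequality and exponential convergence in $\Phi$-entropy. arXiv:1703.00491.

\bibitem{Cou} T. Coulhon. Ultracontractivity and Nash type inequalities. \emph{J. Funct. Anal.} 141 (1996), 510--539.

\bibitem{DSC} P. Diaconis and L. Saloff-Coste. Logarithmic Sobolev inequalities for finite Markov chains. \emph{Ann. Appl. Probab.} 6 (1996), 695--750.

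\bibitem{GMT} S. Goel, R. Montenegro and P. Tetali. Mixing time bounds via the spectral profile. \emph{Electron. J. Probab.} 11 (2006), 1--26.

\bibitem{Kal} O. Kallenberg. \emph{Foundations of modern probability.} Second edition, Springer, 2002.

\bibitem{KS} M. Kearns and L. Saul. Large deviation methods for approximate probabilistic inference. In \emph{Proc. 14th Conference on Uncertainty
in Artificial Intelligence} (1998), 311--319.

\bibitem{LZ} S. Li and I. Zadik. Functional inequalities from the fundamental limits of Bayesian estimation. arXiv:2611.05831.

\bibitem{Maz} V. G. Maz'ya. \emph{Sobolev spaces.} Springer, 1985.

\bibitem{Muc} B. Muckenhoupt. Hardy's inequality with weights. \emph{Studia Math.} 44 (1972), 31--38.

\bibitem{RZ} C. Roberto and B. Zegarli\'nski. Orlicz-Sobolev inequalities for sub-Gaussian measures and ergodicity of Markov semi-groups.
\emph{J. Funct. Anal.} 243 (2007), 28--66.

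\end{thebibliography}

\end{document}
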